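\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\kk}{\mathbf k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\KM}{K^{\rm M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title[On coisotropy of $p$-supports]{On coisotropy of $p$-supports of finitely generated $q$-D-modules and D-modules}
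\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Etingof showed that generic $p$-supports of a holonomic $q$-D-module in characteristic zero are Lagrangian. We remove both hypotheses: generic $p$-supports of every finitely generated module over a quantum torus, with any number of parameters and over a field of any characteristic, are coisotropic. The proof uses valuations, Milnor $K$-theory and the Weil conjectures. For usual D-modules we prove coisotropy for all pure modules whose characteristic cycle has multiplicities one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Gabber's theorem \cite{G} says that the singular support of any finitely generated D-module in characteristic zero is coisotropic. Holonomicity is needed only to conclude that it is Lagrangian. The corresponding theorems on $p$-supports, however, assume holonomicity from the start. For holonomic D-modules, Lagrangianity of generic $p$-supports was conjectured by M. Kontsevich \cite{K} and established by T. Bitoun \cite{B}; other proofs are due to M. van den Bergh \cite{vdB} and P. Etingof \cite{E}. Etingof also proved it for holonomic $q$-D-modules over a field of characteristic zero (\cite{E}, Theorems 3.11 and 3.14), and over a field of characteristic $p$ when the module has rank $<p$ after a symplectic change of variables (\cite{E}, Remark 3.13). The proofs in \cite{vdB,E} lift the module to first order and take a trace, so they require certain multiplicities to be invertible in the residue field.

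We prove the full analog of Gabber's theorem for $q$-D-modules (Section 2). Namely, if $M$ is any finitely generated module over a quantum torus, over a field of any characteristic, then the support of a generic specialization of $M$ at roots of unity is coisotropic (Theorem \ref{main}). The torus may have several parameters, and coisotropy then holds for all the associated Poisson brackets at once. In particular, Etingof's theorem is true in characteristic $p$ with no bound on the rank (Corollary \ref{holo}). The general case does not reduce to the holonomic one, since quantum tori can have non-holonomic simple modules (see e.g. \cite{Gu}).

The proof involves no lifting. A finite set of relations in $M$ shows that the support is coisotropic ``tropically'', that is, as seen by valuations of maximal rank. This step adapts the method of Bieri--Groves \cite{BG} and Brookes--Groves \cite{BrG}, making it uniform in the specialization. It follows that certain symbols in the Milnor $K$-theory of the support have zero iterated residues. Over a finite field, Frobenius weights force the logarithmic forms of such symbols to vanish, and their vanishing is equivalent to coisotropy.

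Then we turn to usual D-modules (Section 3). Here our result is partial: we extend Bitoun's theorem to pure modules of any dimension whose characteristic cycle has multiplicities one (Theorem \ref{dmain}). We do not settle the case of non-holonomic D-modules with higher multiplicities. An example on a supersingular abelian surface shows why the strategy of Section 2 does not carry over.

\section{Coisotropy of $p$-supports of a finitely generated $q$-D-module}

\subsection{Quantum tori and $p$-supports}
Let $R$ be a commutative Noetherian domain of any characteristic, with fraction field $F$. Let $\Gamma=\ZZ^n$ with standard basis $e_i$, and let $\lambda:\Gamma\times\Gamma\to R^\times$ be a bimultiplicative map with $\lambda(\gamma,\gamma)=1$. For a commutative $R$-algebra $S$, the {\bf quantum torus} $A_S$ is the $S$-algebra with generators $x_1^{\pm1},\dots,x_n^{\pm1}$ and relations $x_ix_j=\lambda(e_i,e_j)x_jx_i$. The monomials $x^\gamma=x_1^{\gamma_1}\cdots x_n^{\gamma_n}$ form a basis, and
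$$
x^\gamma x^\delta\in S^\times x^{\gamma+\delta},\qquad x^\gamma x^\delta=\lambda(\gamma,\delta)x^\delta x^\gamma .
$$
If $S$ is a Noetherian domain, so is $A_S$. For a subgroup $\Delta\subset\Gamma$, the span $A_S(\Delta)$ of the $x^\delta$, $\delta\in\Delta$, is again a quantum torus, and it is normalized by all monomials. For $f\in A_S$ we write $\Exp(f)\subset\Gamma$ for the set of exponents occurring in $f$.

A {\bf torsion point} is a homomorphism $\varphi:R\to K$ to a field which sends all values of $\lambda$ to roots of unity. Every homomorphism to a finite field is a torsion point. We say that a statement holds for {\bf generic} $\varphi$ if there is $0\ne h\in R$ such that it holds for all torsion points with $\varphi(h)\neq0$. In proving such statements we may replace $R$ by $R[1/h]$, which we call localizing $R$.

Given a torsion point, put
$$
\Gamma_\varphi=\{\gamma\in\Gamma:\ \varphi(\lambda(\gamma,\delta))=1\text{ for all }\delta\in\Gamma\}.
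$$
This subgroup contains $N\Gamma$, where $N$ is the order of the group generated by the values of $\varphi\circ\lambda$; note that $N\ne0$ in $K$. The center of $A_K$ is $Z_\varphi=A_K(\Gamma_\varphi)$, a Laurent polynomial algebra in $n$ variables. If $M$ is a finitely generated $A_R$-module, then $M_\varphi:=K\otimes_RM$ is finite over $Z_\varphi$. Following \cite{E}, we call the closed subset $\supp M_\varphi\subset\Spec Z_\varphi$ the {\bf $p$-support} of $M$ at $\varphi$, whatever the characteristic of $K$.

Call a skew-symmetric bilinear form $\pi:\Gamma\times\Gamma\to\ZZ$ {\bf admissible} if $\pi(\gamma,\delta)=0$ whenever $\lambda(\gamma,\delta)$ is a root of unity in $R$. Such a form defines a Poisson bracket on $Z_\varphi$ by
$$
\{x^\gamma,x^\delta\}=\pi(\gamma,\delta)x^\gamma x^\delta,\qquad \gamma,\delta\in\Gamma_\varphi .
$$
A closed subset of $\Spec Z_\varphi$ is {\bf coisotropic} if its radical ideal over $\overline K$ is closed under the bracket. Equivalently, $\pi$ vanishes on the conormal space at the generic point of each geometric component, where cotangent spaces are identified with scalar extensions of $\Gamma_\varphi$ by $\gamma\mapsto dx^\gamma/x^\gamma$.

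\begin{example}\label{onepar}
Let $\Lambda$ be an integer skew-symmetric form and $\lambda=q^\Lambda$, where $q\in R^\times$ is not a root of unity. Then $A_R$ is the algebra $\mathcal D_{\Lambda,q}(R)$ of \cite{E}, and $\pi=\Lambda$ is admissible. Up to a nonzero scalar, the resulting bracket is the one used in \cite{E}, obtained by varying $q$. For the standard symplectic form on $\ZZ^{2r}$ we get the algebra $\mathcal D_{r,q}(R)$ of $q$-difference operators in $r$ variables, and the bracket is symplectic.

For general $\lambda$, any homomorphism $\chi$ from the group generated by the values of $\lambda$ to $\ZZ$ gives an admissible form $\chi\circ\lambda$.
\end{example}

\subsection{Elementary modules}
We first recall generic flatness.

\begin{lemma}\label{flat}
A finitely generated $A_R$-module $M$ becomes flat over $R$ after localizing $R$.
\end{lemma}

\begin{proof}
An extension of flat modules is flat, so we may assume $M=A_Rv$. Let $M^+$ be the $R$-span of the $x^\gamma v$, $\gamma\in\ZZ_{\ge0}^n$. Then $M$ is the increasing union of the $R$-modules $(x_1\cdots x_n)^{-t}M^+\cong M^+$, so it suffices to treat $M^+$. Order $\ZZ_{\ge0}^n$ lexicographically, and let $J_\gamma$ be the ideal of $a\in R$ such that $ax^\gamma v\in\sum_{\delta<\gamma}Rx^\delta v$. We have $J_\gamma\subset J_{\gamma+\delta}$ for $\delta\in\ZZ_{\ge0}^n$. By Dickson's lemma, some $h\ne0$ lies in all the nonzero $J_\gamma$. Then the vectors $x^\gamma v$ with $J_\gamma=0$ form a basis of $M^+[1/h]$ over $R[1/h]$.
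\end{proof}

Let us say that an $A_F$-module is {\bf elementary of dimension} $d$ if it is nonzero and cyclic, and is finite and torsion-free over $A_F(\Delta)$ for some subgroup $\Delta\subset\Gamma$ of rank $d$. The next lemma is a form of Noether normalization; compare \cite{BrG} and \cite{E}, Theorem 3.3.

\begin{lemma}\label{dev}
Every finitely generated $A_F$-module has a finite filtration with elementary quotients.
\end{lemma}

\begin{proof}
By Noetherianity it is enough to find an elementary submodule in a module $M\ne0$. Choose a nonzero submodule $M'\subset M$ finite over $B=A_F(\Delta)$, with the rank of $\Delta$ as small as possible. We claim that $M'$ is torsion-free over $B$, so that any nonzero cyclic submodule of $M'$ is elementary.

The $B$-torsion $M''\subset M'$ is an $A_F$-submodule, because $B$ is an Ore domain normalized by monomials. Suppose $M''\neq0$; then $\Delta\ne0$. Choose finitely many $B$-generators $m_j$ of $M''$ and nonzero $f_j\in B$ with $f_jm_j=0$. Choose a surjection $\ell:\Delta\to\ZZ$ injective on each $\Exp(f_j)$, and put $y=x^\tau$, where $\ell(\tau)=1$. Then $f_j$ is a Laurent polynomial in $y$ whose nonzero coefficients are units of $B'=A_F(\ker\ell)$. Hence the relations $y^if_jm_j=0$, $i\in\ZZ$, express all the $y^am_j$ as $B'$-linear combinations of finitely many of them. So $M''$ is finite over $B'$, contrary to the choice of $\Delta$.
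\end{proof}

Until the end of Subsection \ref{valsec}, we fix an elementary module $M_F=A_Fv$ of dimension $d$, finite and torsion-free over $B_F=A_F(\Delta)$. We put $B_S=A_S(\Delta)$ and $M=A_Rv=A_R/I$. Let $m_1=v,m_2,\dots,m_k\in M$ generate $M_F$ over $B_F$.

\begin{lemma}\label{growth}
We have $\GK M_F=d$, and $I\cap A_R(\Delta')\ne0$ for every subgroup $\Delta'\subset\Gamma$ of rank $d+1$.
\end{lemma}

\begin{proof}
Let $|\gamma|=\sum|\gamma_i|$, and let $B_{\le t}$ be the $F$-span of the $x^\delta$ with $\delta\in\Delta$, $|\delta|\le t$. There is $C$ such that $x_i^{\pm1}m_j\in\sum_lB_{\le C}m_l$ for all $i,j$. Monomials normalize each $B_{\le t}$, so by induction $x^\gamma v\in\sum_lB_{\le C|\gamma|}m_l$. Thus the $x^\gamma v$ with $|\gamma|\le t$ span a space of dimension $O(t^d)$. In particular, the $x^\gamma v$ with $\gamma\in\Delta'$ are linearly dependent. Since those with $\gamma\in\Delta$ are independent, $\GK M_F=d$.
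\end{proof}

\begin{lemma}\label{pure}
For generic $\varphi$, the set $\supp M_\varphi$ is nonempty and all its irreducible components have dimension $d$.
\end{lemma}

\begin{proof}
Localize $R$ so that $x_i^{\pm1}m_j\in\sum_lB_Rm_l$. Then $M=\sum_lB_Rm_l$. If $Q$ is the skew field of fractions of $B_R$, then $M$ embeds into $Q\otimes_{B_R}M\cong Q^s$ for some $s$. Multiplying on the right by a common denominator, we obtain inclusions of $B_R$-modules
$$
B_R\cong B_Rv\subset M\subset B_R^s.
$$
By Lemma \ref{flat} applied to $B_R$, we may assume that both cokernels are flat over $R$. Then $B_K\subset M_\varphi\subset B_K^s$. Hence $M_\varphi$ is nonzero, finite and torsion-free over $Z'=A_K(\Delta\cap\Gamma_\varphi)\subset Z_\varphi$, a Laurent polynomial algebra in $d$ variables. If $\mathfrak p\subset Z_\varphi$ is an associated prime of $M_\varphi$, then $Z_\varphi/\mathfrak p$ embeds in $M_\varphi$, so it is finite and torsion-free over $Z'$. Thus it has dimension $d$.
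\end{proof}

\subsection{Valuations on the $p$-support}\label{valsec}
Let $Y\subset\supp M_\varphi$ be an irreducible subvariety, and $E=K(Y)$. Let $\nu:E^\times\to\ZZ^d$ be a valuation trivial on $K$, where $\ZZ^d$ is ordered lexicographically. The {\bf weight} of $\nu$ is the unique homomorphism $w:\Gamma\to\QQ^d$ such that $w(\gamma)=\nu(x^\gamma|_Y)$ for $\gamma\in\Gamma_\varphi$.

For $0\ne f\in A_K$ let $\ini_wf$ be the sum of the terms of $f$ of least weight. Write $M_\varphi=A_K/J$, where $J$ is the $K$-span of the image of $I$. The $K$-span $\ini_wJ$ of the initial forms of elements of $J$ is a left ideal of $A_K$.

\begin{lemma}\label{initial}
The left ideal $\ini_wJ$ is proper. In particular, the initial form of an element of $J$ never consists of a single term.
\end{lemma}

\begin{proof}
Suppose $1\in\ini_wJ$. Taking components of weight zero, we find $f=1-g\in J$ such that all terms of $g$ have positive weight. The finite-dimensional $E$-algebra $\mathcal A=E\otimes_{Z_\varphi}A_K$ has basis $x^{\gamma_i}$, where $\gamma_i$ are representatives of $\Gamma/\Gamma_\varphi$. Define the order of a nonzero element by
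$$
{\rm ord}\Big(\sum a_ix^{\gamma_i}\Big)=\min_{a_i\neq0}\big(\nu(a_i)+w(\gamma_i)\big).
$$
Right multiplication by $x^\delta$ permutes the lines $Ex^{\gamma_i}$ and adds $w(\delta)$ to the order. So right multiplication by $g$ strictly increases the order, and $ag\ne a$ for $a\ne0$. Therefore right multiplication by $f$ is injective on $\mathcal A$, hence surjective. This gives $E\otimes_{Z_\varphi}M_\varphi=0$, which is impossible since $Y\subset\supp M_\varphi$.
\end{proof}

\begin{proposition}\label{trop}
For generic $\varphi$, the following holds for all $Y$ and $\nu$ as above. If the image of $w$ has rank $d$, then $\lambda(\gamma,\delta)$ is a root of unity in $R$ for all $\gamma,\delta\in\ker w$. Hence every admissible form vanishes on $\ker w$.
\end{proposition}

\begin{proof}
Put $c=n-d$. We begin with some choices which do not depend on $\varphi$.

For $0\le j\le c$ we construct a finite set $\mathcal S_j$ of saturated subgroups of $\Gamma$ of rank $j$, starting from $\mathcal S_0=\{0\}$. If $j<c$ and $\Sigma\in\mathcal S_j$, there is a subgroup of rank $d+1$ meeting $\Sigma$ trivially. By Lemma \ref{growth}, there is $0\neq f_\Sigma\in I$ with all exponents in this subgroup. Let $\mathcal S_{j+1}$ consist of the saturations of the groups $\Sigma+\ZZ(\gamma-\gamma')$, where $\Sigma\in\mathcal S_j$ and $\gamma,\gamma'$ are distinct elements of $\Exp(f_\Sigma)$.

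For each $\Sigma\in\mathcal S_c$ choose a basis $\sigma_1,\dots,\sigma_c$ and a complement $\Sigma'$ in $\Gamma$. By Lemma \ref{growth} again, there are nonzero elements
$$
f_{\Sigma,i}\in I\cap A_R(\Sigma'\oplus\ZZ\sigma_i),\qquad 1\le i\le c.
$$
Choose $b\ge1$ such that, for all $\Sigma$ and $i$, the $\sigma_i$-coordinates of any two exponents of $f_{\Sigma,i}$ differ by at most $b$. Now invert the following finitely many nonzero elements of $R$:
\begin{itemize}
\item the nonzero coefficients of all $f_\Sigma$ and $f_{\Sigma,i}$;
\item the elements $\lambda(\sigma_i,\sigma_j)^t-1$, $1\le t\le b^c$, for all $\Sigma\in\mathcal S_c$ and all $i,j$ such that $\lambda(\sigma_i,\sigma_j)$ is not a root of unity.
\end{itemize}

Let $\varphi$ be a torsion point of the localized ring, and let $w$ have rank $d$. The chosen relations specialize to elements of $J$ with the same exponents. By Lemma \ref{initial}, $w$ takes equal values at two distinct exponents of each $f_\Sigma$. So if $\ker w$ contains a member of $\mathcal S_j$, $j<c$, then it contains a member of $\mathcal S_{j+1}$. As $\ker w$ has rank $c$, we conclude that $\ker w=\Sigma$ for some $\Sigma\in\mathcal S_c$.

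Then $w$ is injective on $\Sigma'$, so all terms of $\ini_wf_{\Sigma,i}$ have the same $\Sigma'$-component. Multiplying on the left by a monomial, we get
$$
g_i(x^{\sigma_i})\in\ini_wJ,\qquad g_i\in K[t],\quad g_i(0)\ne0,\quad \deg g_i\le b.
$$
Let $\overline v$ be the image of $1$ in $A_K/\ini_wJ$, which is nonzero by Lemma \ref{initial}, and let $V=A_K(\Sigma)\overline v$. In a vector $x^{a_1\sigma_1+\dots+a_c\sigma_c}\overline v$ we may move the factor $(x^{\sigma_i})^{a_i}$ to the right, at the cost of a scalar. The relation $g_i(x^{\sigma_i})\overline v=0$ then expresses this vector through those with $0\le a_i<\deg g_i$ and the same $a_j$, $j\neq i$. Doing so for each $i$ in turn gives $1\le\dim V\le b^c$.

Taking determinants on $V$ in the relation $x^{\sigma_i}x^{\sigma_j}=\varphi(\lambda(\sigma_i,\sigma_j))x^{\sigma_j}x^{\sigma_i}$, we obtain $\varphi(\lambda(\sigma_i,\sigma_j))^{\dim V}=1$. By our localization, this forces $\lambda(\sigma_i,\sigma_j)$ to be a root of unity in $R$, for all $i,j$.
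\end{proof}

\subsection{Symbols with vanishing residues}
Let $E$ be a finitely generated field of transcendence degree $d$ over $\mathbb F_p$, and $\KM_d(E)$ its Milnor $K$-group. A {\bf flag valuation} of $E$ is a surjective valuation $\nu:E^\times\to\ZZ^d$. It defines the {\bf iterated residue}
$$
\partial_\nu:\KM_d(E)\to\ZZ,\qquad \partial_\nu\{a_1,\dots,a_d\}=\det(\nu(a_1),\dots,\nu(a_d)).
$$
This is well defined because $\nu(a)$ and $\nu(1-a)$ are always linearly dependent. We will use the following results, in which $W_m\Omega^\bullet$ is the de Rham--Witt complex and $\mathsf F$ is its Frobenius operator.

\begin{enumerate}
\item[(a)] For any field $E$ of characteristic $p$, the map $\dlog:\KM_d(E)/p^m\to W_m\Omega^d_E$ sending $\{a_1,\dots,a_d\}$ to $\dlog[a_1]\cdots\dlog[a_d]$ is injective (\cite{BK}, Corollary 2.8). The group $\KM_d(E)$ has no $p$-torsion (\cite{Iz}).
\item[(b)] The tame symbol of a discrete valuation is surjective, and its kernel is generated by symbols of units (\cite{GS}, Proposition 7.1.7).
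\item[(c)] If $X$ is smooth over a perfect field, the sheaf $W_m\Omega_X^d$ has a finite filtration whose quotients are locally free $\mathcal O_X$-modules of finite rank (\cite{Il}, I.3.9). If $X$ is also projective, then $H^0(X,W\Omega^d_X)\otimes\QQ$ is a direct summand of $H^d_{\rm crys}(X)\otimes\QQ$, on which the crystalline Frobenius acts as $p^d\mathsf F$ (\cite{Il}, II.3).
\item[(d)] If $X$ is smooth and projective over $\mathbb F_{p^a}$, the eigenvalues of the $a$-th power of Frobenius on $H^d_{\rm crys}(X)\otimes\QQ$ are algebraic numbers of complex absolute value $p^{ad/2}$ (\cite{KM}).
\end{enumerate}

The use of weights in the next proof follows \cite{CSS,Mi}. For related statements over $\mathbb C$, proved by mixed Hodge theory, see \cite{Mik}.

\begin{proposition}\label{symb}
Let $u\in\KM_d(E)$ satisfy $\partial_\nu u=0$ for all flag valuations $\nu$. Then $u\in p^m\KM_d(E)$ for all $m$. In particular, $\dlog u=0$ in $\Omega^d_E$.
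\end{proposition}

\begin{proof}
We use induction on $d$. For $d=0$ the only valuation is the trivial one and $\partial_\nu$ is the identity of $\ZZ$, so $u=0$.

Let $d>0$. By de Jong's theorem \cite{dJ}, some finite extension $E'$ of $E$ is the function field of a smooth projective variety $X$ over a finite field $\mathbb F_{p^a}$. The restriction to $E$ of a flag valuation of $E'$ has as its value group a subgroup of finite index in $\ZZ^d$, and such a subgroup is isomorphic to $\ZZ^d$ as an ordered group. Hence the image $u'\in\KM_d(E')$ of $u$ also has zero iterated residues.

Let $D\subset X$ be a prime divisor with local equation $t$ and function field $E_D$. Write $u'=u_0+\{t\}u_1$, where $u_0,u_1$ are integer combinations of symbols of units of $\mathcal O_{X,D}$. The tame symbol of $u'$ is the reduction $\overline u_1\in\KM_{d-1}(E_D)$. A flag valuation $\nu'$ of $E_D$ gives a flag valuation of $E'$ by
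$$
\nu(t^jy)=(j,\nu'(\overline y)),\qquad y\in\mathcal O_{X,D}^\times,
$$
and $\partial_{\nu'}\overline u_1=\partial_\nu u'=0$. By induction, $\overline u_1$ is divisible by $p^m$ for every $m$. So by (b), $u'$ is congruent modulo $p^m$ to a combination of symbols of units of $\mathcal O_{X,D}$.

It follows that $\dlog u'\in W_m\Omega^d_{E'}$ is regular at the generic point of every divisor of $X$. By (c), the sheaf $W_m\Omega^d_X$ embeds in its generic stalk and its sections extend across closed subsets of codimension $\ge2$. Thus $\dlog u'$ is a global section. As $m$ varies, these sections define an element $s\in H^0(X,W\Omega^d_X)$, and $\mathsf Fs=s$ since $\mathsf F\dlog[y]=\dlog[y]$.

By (c), the $a$-th power of the crystalline Frobenius multiplies the class of $s$ by $p^{ad}$. As $d>0$, this number is not an eigenvalue, by (d). So $es=0$ for some integer $e>0$. By (a), $eu'\in p^m\KM_d(E')$ for all $m$. Applying the norm map, we get $e[E':E]u\in p^m\KM_d(E)$ for all $m$. Since $\KM_d(E)$ has no $p$-torsion, the same holds for $u$.
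\end{proof}

\subsection{The $q$-analog of Gabber's theorem}
An alternating bilinear form $\pi$ on a free module $V$ defines a contraction $\iota_\pi:\wedge^{d+2}V\to\wedge^dV$ by
$$
\iota_\pi(v_1\wedge\dots\wedge v_{d+2})=\sum_{i<j}(-1)^{i+j-1}\pi(v_i,v_j)\,v_1\wedge\dots\widehat{v_i}\dots\widehat{v_j}\dots\wedge v_{d+2}.
$$

\begin{lemma}\label{linalg}
Let $\rho:V\to V'$ be a surjection of finite-dimensional vector spaces over a field, with $\dim V'=d$. Then $\pi$ vanishes on $\ker\rho$ if and only if $(\wedge^d\rho)\circ\iota_\pi=0$.
\end{lemma}

\begin{proof}
Extend a basis of $\ker\rho$ to a basis of $V$. A wedge product of $d+2$ distinct basis vectors has at least two factors in $\ker\rho$. If it has three or more, $(\wedge^d\rho)\circ\iota_\pi$ kills it. If it has exactly two, say $v$ and $v'$, its image is $\pm\pi(v,v')$ times a generator of $\wedge^dV'$.
\end{proof}

We can now prove our main result.

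\begin{theorem}\label{main}
Let $R$ be a Noetherian domain of any characteristic, and $M$ a finitely generated $A_R$-module with $M_F:=F\otimes_RM\ne0$. There is $0\neq h\in R$ such that for every torsion point $\varphi$ with $\varphi(h)\ne0$, the $p$-support $\supp M_\varphi$ is nonempty, has dimension at most $\GK M_F$, and is coisotropic for every admissible form $\pi$.
\end{theorem}

\begin{proof}
{\it Step 1: reductions.} The module $M$ is finitely presented, so $\lambda$ and $M$ are defined over a finitely generated subring of $R$. Torsion points restrict to this subring, and GK dimension is unchanged by extension of the ground field. So we may assume that $R$ is finitely generated over $\ZZ$.

By Lemma \ref{dev}, there are generators $v_1,\dots,v_k$ of $M_F$ such that the filtration by the submodules $A_Fv_1+\dots+A_Fv_j$ has elementary quotients. After localizing $R$ we may assume, by Lemma \ref{flat}, that $M\subset M_F$ is generated by the $v_j$, and that the filtration of $M$ by $A_Rv_1+\dots+A_Rv_j$ has $R$-flat quotients. These quotients are then modules of the kind fixed before Lemma \ref{growth}, and $\supp M_\varphi$ is the union of their $p$-supports.

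Thus we may assume that $M_F=A_Fv$ is elementary of dimension $d$ and $M=A_Rv$. Choose $h$ so that Lemma \ref{pure} and Proposition \ref{trop} apply when $\varphi(h)\ne0$. In view of Lemmas \ref{growth} and \ref{pure}, only coisotropy remains to be proved.

{\it Step 2: finite fields.} Suppose $K$ is finite. Let $Y$ be a component of $\supp M_\varphi$ and $E=K(Y)$, a field of transcendence degree $d$. Choose a basis $\gamma_1,\dots,\gamma_n$ of $\Gamma_\varphi$ and put $z_i=x^{\gamma_i}|_Y\in E^\times$. The map
$$
\rho:\Gamma_\varphi\otimes E\to\Omega^1_E,\qquad \gamma_i\mapsto dz_i/z_i,
$$
is surjective. As $K$ is perfect, $\Omega_E^1$ has dimension $d$, and $\ker\rho$ is the conormal space at the generic point of $Y$.

Take any $\xi\in\wedge^{d+2}\Gamma_\varphi$, write
$$
\iota_\pi\xi=\sum_{i_1<\dots<i_d}c_{i_1\dots i_d}\,\gamma_{i_1}\wedge\dots\wedge\gamma_{i_d},\qquad c_{i_1\dots i_d}\in\ZZ,
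$$
and put $u=\sum c_{i_1\dots i_d}\{z_{i_1},\dots,z_{i_d}\}\in\KM_d(E)$. A flag valuation $\nu$ of $E$ is trivial on the finite field $K$, and if $w$ is its weight, then
$$
\partial_\nu u=(\wedge^dw)(\iota_\pi\xi).
$$
If $w$ has rank $<d$, this is zero. If $w$ has rank $d$, it is zero by Proposition \ref{trop} and Lemma \ref{linalg} over $\QQ$. So Proposition \ref{symb} gives
$$
(\wedge^d\rho)(\iota_\pi\xi)=\dlog u=0.
$$
Since $\xi$ was arbitrary, Lemma \ref{linalg} over $E$ shows that $\pi$ vanishes on $\ker\rho$. Thus $Y$ is coisotropic.

{\it Step 3: arbitrary fields.} We may take $K$ algebraically closed. Suppose that $\supp M_\varphi$ is not coisotropic. Then it has a nonempty smooth open subset $Y^\circ$ such that $\pi$ is nonzero on the conormal space at every point of $Y^\circ$.

Let $S\subset K$ be a finitely generated subring containing $\varphi(R)$, $\varphi(h)^{-1}$, and the inverses of the finitely many nonzero elements of the form $\varphi(\lambda(\gamma,\delta))-1$. For each maximal ideal $\mathfrak n\subset S$, the composite $\varphi':R\to S/\mathfrak n$ is a torsion point with values in a finite field, with $\varphi'(h)\ne0$ and $\Gamma_{\varphi'}=\Gamma_\varphi$. The module $S\otimes_RM$ is finite over the central subalgebra $A_S(\Gamma_\varphi)$, and the fiber over $\mathfrak n$ of its support $\mathcal Y$ is $\supp M_{\varphi'}$.

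After enlarging $S$, the variety $Y^\circ$ spreads out to a locally closed subscheme of $\Spec A_S(\Gamma_\varphi)$, smooth and surjective over $\Spec S$, whose underlying set is open in $\mathcal Y$ and on whose conormal bundle $\pi$ vanishes nowhere. Its fiber over any $\mathfrak n$ contradicts Step 2.
\end{proof}

Recall that for $q$ not a root of unity, a finitely generated $\mathcal D_{r,q}(\kk)$-module is {\bf holonomic} if its GK dimension is at most $r$ (\cite{S}). Any finitely generated module has a finitely generated model over a finitely generated subring $R\subset\kk$ containing $q^{\pm1}$, and its $p$-supports are defined using such a model.

\begin{corollary}\label{holo}
Let $\kk$ be any field, $q\in\kk^\times$ not a root of unity, and $M$ a nonzero finitely generated $\mathcal D_{r,q}(\kk)$-module. Then generic $p$-supports of $M$ are coisotropic. If $M$ is holonomic, they are Lagrangian.
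\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to Example \ref{onepar}. A coisotropic subvariety of dimension $\le r$ in a symplectic variety of dimension $2r$ is Lagrangian.
\end{proof}

\begin{remark}
1. Etingof constructed a $q$-connection of rank $p$ in characteristic $p$ which lifts to an Artinian ring but is not Lagrangian (\cite{E}, Example 3.10). So liftability alone cannot give Corollary \ref{holo}. What replaces it above is the fact that the relations $f_\Sigma,f_{\Sigma,i}$ stay fixed as $\varphi$ varies.

2. The proof of the theorem on quantum cluster algebras in \cite{E} (Theorem 3.16) applies the result for quantum tori to finitely many cluster charts. Substituting Theorem \ref{main}, one obtains in the same setting coisotropy of $p$-supports for every module whose localizations at the clusters are finitely generated.
\end{remark}

\section{Coisotropy of $p$-supports of a multiplicity free D-module}

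\subsection{Multiplicity free modules}
Let $\kk$ be algebraically closed of characteristic zero, $X$ a smooth affine variety over $\kk$, and $M$ a finitely generated $D(X)$-module. Choose models $X_R,M_R$ over a finitely generated subring $R\subset\kk$. We are free to enlarge and localize $R$, and we assume it smooth over $\ZZ$. For a maximal ideal $\mm\subset R$, the reduction $M_\mm$ is a module over the algebra $D(X_\mm)$ of crystalline differential operators, whose center is $Z_\mm=\mathcal O(T^*X_\mm^{(1)})$. The {\bf $p$-support} of $M$ at $\mm$ is the support of $M_\mm$ over $Z_\mm$.

Let us call $M$ {\bf multiplicity free} if it has a good filtration such that the $\mathcal O(T^*X)$-module $\gr M$ has no embedded primes and has length one at each minimal prime.

\begin{example}
1. Recall that $M$ is {\bf pure} if the singular supports of all its nonzero submodules have the same dimension; for instance, simple modules are pure. A pure module has a good filtration with $\gr M$ pure (\cite{Bj}, Appendix IV, Theorem 4.11). So a pure module whose characteristic cycle has all multiplicities equal to one is multiplicity free.

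2. If $\gr I$ is a radical ideal, then $D(X)/I$ is multiplicity free. This includes $D(X)/D(X)\mathcal F$ for any involutive subbundle $\mathcal F\subset TX$.

3. The criterion of \cite{vdB}, Proposition 4.2, requires the generic length of $M_\mm$ over $Z_\mm$ to be $p^{\dim X}$ times an integer prime to $p$. This already fails for the multiplicity free module $D(\mathbb A^2)/D(\mathbb A^2)\partial_1$, where the length is $p^3$.
\end{example}

\begin{lemma}\label{radical}
If $M$ is multiplicity free, then for generic $\mm$ the annihilator of $M_\mm$ in $Z_\mm$ is a radical ideal.
\end{lemma}

\begin{proof}
Let $Y_i$ be the irreducible components of the singular support. The hypothesis gives an embedding $\gr M\subset\bigoplus_i\mathcal O(Y_i)$. Spread it out over $R$ so that its source, target and cokernel are flat, the fibers $Y_{i,\mm}$ are integral, and none of them contains another. Then $M_\mm$ has a good filtration with $\gr M_\mm\subset\bigoplus_i\mathcal O(Y_{i,\mm})$.

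For a subquotient $M'$ of $M_\mm$, let $\mu_i(M')$ be the length of $\gr M'$ at the generic point of $Y_{i,\mm}$. This number is independent of the good filtration and additive in exact sequences. We have $\mu_i(M_\mm)\le1$ for all $i$, and each nonzero submodule $M'\subset M_\mm$ has $\mu_i(M')>0$ for some $i$.

Suppose that $z\in Z_\mm$ and $z^2M_\mm=0$. Then $zM_\mm$ is a submodule of $\ker z$, and it is also isomorphic to $M_\mm/\ker z$. Hence $2\mu_i(zM_\mm)\le\mu_i(M_\mm)\le1$ for all $i$, so $zM_\mm=0$.
\end{proof}

\subsection{A generalization of Bitoun's theorem}
The next lemma rests on the description of the Poisson bracket on $Z_\mm$ by lifting modulo $p^2$, due to Belov-Kanel and Kontsevich \cite{BKK} and used in \cite{vdB}.

\begin{lemma}\label{closed}
If $M_R$ is flat over $R$, then the annihilator of $M_\mm$ in $Z_\mm$ is closed under the Poisson bracket.
\end{lemma}

\begin{proof}
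By smoothness, the map $R\to R/\mm$ lifts to the ring $W_2(R/\mm)$ of Witt vectors of length two. By base change we get lifts $\widetilde D$ of $D(X_\mm)$ and $\widetilde M$ of $M_\mm$, flat over $\ZZ/p^2$. If $\widetilde a,\widetilde b\in\widetilde D$ lift $a,b\in Z_\mm$, then $[\widetilde a,\widetilde b]=-p\{a,b\}$. Indeed, $[\widetilde a,\widetilde b]/p$ is a biderivation of $Z_\mm$, so it suffices to check this in \'etale coordinates, where $[\partial_i^p,x_j^p]\equiv p!\,\delta_{ij}\equiv-p\,\delta_{ij}$ modulo $p^2$.

If $a$ and $b$ kill $M_\mm$, then $\widetilde a$ and $\widetilde b$ map $\widetilde M$ into $p\widetilde M$. So $\widetilde a\widetilde b$ and $\widetilde b\widetilde a$ act by zero, and $p\{a,b\}\widetilde M=0$. By flatness, $\{a,b\}M_\mm=0$.
\end{proof}

\begin{theorem}\label{dmain}
If $M$ is multiplicity free, then $\supp M_\mm$ is coisotropic for generic $\mm$. The same holds if $M$ has a finite filtration in which every quotient is multiplicity free or holonomic.
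\end{theorem}

\begin{proof}
Generic flatness of $\gr M_R$ allows us to assume that $M_R$ is flat. So the first statement follows from Lemmas \ref{radical} and \ref{closed}. For the second, spread out the filtration with flat quotients. Then $\supp M_\mm$ is the union of the $p$-supports of the quotients, and those of the holonomic quotients are Lagrangian by \cite{B}.
\end{proof}

\subsection{A non-liftable module}
One might hope to treat all D-modules as in Section 2, by showing that a bound on the size of a module in large characteristic already forces coisotropy. For the natural measure of size, the characteristic cycle, this is false.

\begin{example}
Let $C$ be a supersingular elliptic curve defined over $\mathbb F_p$, regarded over $\overline{\mathbb F}_p$, and let $\alpha\ne0$ be an invariant $1$-form on it. Let $\alpha_1,\alpha_2$ be its pullbacks to $S=C\times C$, and $\xi_1,\xi_2$ the dual vector fields. By supersingularity, $\xi_i^p=0$ as derivations, and the Frobenius endomorphism $g$ of $C$ acts on $H^1_{\rm dR}(C)$ with kernel and image both spanned by $\alpha$.

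The Poincar\'e bundle on $S$ has first Chern class $\alpha\otimes\beta-\beta\otimes\alpha$ for some basis $\alpha,\beta$ of $H^1_{\rm dR}(C)$. So the first Chern class of its pullback $\mathcal L$ under ${\rm id}\times g$ is a nonzero multiple of $\alpha_1\wedge\alpha_2$. Since the Hodge spectral sequence of $S$ degenerates, $\mathcal L$ has a connection whose components $\nabla_i=\nabla_{\xi_i}$ satisfy $[\nabla_1,\nabla_2]=c$ for a constant $c\ne0$. The operators $\nabla_i^p$ are $\mathcal O_S$-linear, hence are constants $a_i$.

Let $t$ be the coordinate on $\mathbb A^1$, and $\mathcal N=\mathcal L\boxtimes D_{\mathbb A^1}$. Let $D_{\mathbb A^1}$ act by left multiplication, and let $\xi_1,\xi_2$ act by
$$
\nabla_1+r_\partial,\qquad \nabla_2+c\,r_t,
$$
where $r$ denotes right multiplication. These two operators commute, as $[r_\partial,r_t]=-1$. Thus $\mathcal N$ is a D-module on $S\times\mathbb A^1$. For the filtration by order in $\partial$, the sheaf $\gr\mathcal N$ is a line bundle on the smooth subvariety $\sigma(\xi_1)=\sigma(\partial)$, $\sigma(\xi_2)=0$, where $\sigma$ denotes the symbol. So for every $p$ the characteristic cycle is given by the same linear equations and has multiplicity one.

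On the other hand, in terms of the central elements $P_i=\xi_i^p$, $P=\partial^p$, $T=t^p$, the support of $\mathcal N$ is defined by
$$
P_1-P=a_1,\qquad P_2-c^pT=a_2.
$$
The bracket of the left hand sides is $c^p\ne0$, so the support is not coisotropic.
\end{example}

\begin{remark}
The annihilator of $\mathcal N$ in the center is radical, so by the proof of Lemma \ref{closed}, $\mathcal N$ has no flat lift over $W_2(\overline{\mathbb F}_p)$. In particular, it is not a generic reduction of a module in characteristic zero. We do not know whether a module with non-coisotropic support can be a subquotient of such a reduction and contribute a component to its $p$-support. Thus it remains open whether Theorem \ref{dmain} holds for all finitely generated D-modules.
\end{remark}

\end{document}
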